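\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mod}{\mathrm{Mod}}
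\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Triviality of $\E_n$-cochains on finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuts and Land showed that the cochains on an $n$-fold suspension form a trivial $\E_n$-algebra, whatever the coefficient ring spectrum. We study the sharpness of this range for arbitrary finite complexes. If a finite complex has reduced rational homology in degree $d$, then its cochains can be $\E_{d+1}$-trivial only over rational ring spectra. The resulting bound is optimal for every suspension. For high suspensions of a complex of type $r$, the range can be extended by more than a constant if and only if the coefficients have chromatic height at most $r$. The proofs use power operations between quotients of Morava $E$-theory attached to a cycle of isogenies.
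\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In rational homotopy theory, suspensions have the simplest possible models: their cochain algebras are trivial square-zero extensions of $\Q$. With other coefficients, usually only a finite part of the commutative structure can be trivialized. For an $\E_{m+1}$-ring spectrum $A$ and a pointed space $X$, the cochains $C^*(X;A)=\lim_X A$ form an augmented $\E_m$-algebra in $\Mod_A$. This algebra is called \emph{$\E_m$-trivial over $A$} if it is equivalent to a trivial square-zero extension of $A$. Heuts and Land proved that $C^*(\Sigma^nX;A)$ is always $\E_n$-trivial \cite[Theorem A]{HL}. For discrete coefficients this goes back to Berger--Fresse \cite{BF} and to Mandell; see the discussion in \cite{HL}.

Heuts and Land tested the sharpness of their theorem on spheres. Their Triviality Conjecture asserts that $C^*(S^n;A)$ is $\E_{n+1}$-trivial only for rational $A$. They verified it for $n\leq 2$, and whenever $A\otimes\F_p$ or $A\otimes \KU/p$ is non-zero for some prime $p$, which covers bounded below rings and $\E_\infty$-rings \cite[Theorem C]{HL}. In this paper we treat the question of sharpness for all finite complexes and all coefficient rings. Our first result says that a single rational homology class is already an obstruction.

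\begin{introthm}\label{thm:A}
Let $X$ be a finite pointed complex with $\tilde H_d(X;\Q)\neq 0$, let $m>d$, and let $A$ be a non-zero $\E_{m+1}$-ring spectrum. Then $C^*(X;A)$ is $\E_m$-trivial over $A$ if and only if $A$ is rational and $C^*(X;\Q)$ is $\E_m$-trivial over $\Q$. The last condition holds whenever $X$ is a suspension.
\end{introthm}

For suspensions the bound is attained.

\begin{introcor}
Let $X$ be a finite pointed complex whose lowest non-zero reduced rational homology group lies in degree $d$, and let $n\geq 1$. Then $n+d$ is the largest $m$ such that $C^*(\Sigma^nX;A)$ is $\E_m$-trivial over some non-rational $\E_{m+1}$-ring spectrum $A$.
\end{introcor}

The statement conjectured in \cite{HL} is the case of Theorem~\ref{thm:A} where $X$ is a sphere. The obvious attempt to reduce to that case fails. There are stable maps $S^d\to X\to S^d$ with composite of non-zero degree, but this degree may have to be divisible by an arbitrarily large power of $p$. On the other hand, there are non-zero $\E_{m+1}$-rings of every positive chromatic height in which a power of $p$ depending only on $m$ vanishes \cite{HahnEn,Burklund}.

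Rationally acyclic complexes behave differently, and for them the answer is governed by chromatic height. Write $K(h)$ for Morava $K$-theory at a prime $p$, with $K(0)=\Q$ and $K(\infty)=\F_p$. Generalized (co)homology of pointed spaces will always be reduced. The \emph{type} of a finite complex $X$ at $p$ is the least $r$ with $K(r)_*X\neq0$, and is $\infty$ if there is no such $r$.

\begin{introthm}\label{thm:B}
Let $X$ be a finite pointed complex, of type $r_p$ at the prime $p$. There is an integer $n_0$ such that for all $n\geq n_0$, all $m>n+2\dim X$ and all $\E_{m+1}$-ring spectra $A$, the following are equivalent:
\begin{enumerate}
\item $C^*(\Sigma^nX;A)$ is $\E_m$-trivial over $A$.
\item At every prime $p$, we have $K(h)\otimes A=0$ for all $r_p<h\leq\infty$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ does not need $n\geq n_0$, and the implication $(2)\Rightarrow(1)$ does not need the bound on $m$.
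\end{introthm}

Thus for a fixed complex and large $n$ there is a dichotomy. Either the theorem of Heuts and Land is sharp up to an additive constant independent of $A$, or the cochains are trivial to every order for which the question makes sense. The obstructions in both theorems come from the following statement, which is our main result.

\begin{introthm}\label{thm:C}
Fix a prime $p$ and $0\leq r<\infty$. Let $X$ be a finite pointed complex such that the stable Hurewicz map $\pi_d^s(X)\to K(r)_d(X)$ is non-zero. Let $m>d$ and let $A$ be an $\E_{m+1}$-ring spectrum. If $C^*(X;A)$ is $\E_m$-trivial over $A$, then $K(h)\otimes A=0$ for all $r<h\leq\infty$.
\end{introthm}

The sphere $S^d$ shows that one cannot allow $m=d$, and Theorem~\ref{thm:B} shows that one cannot allow $h=r$. Finiteness of $X$ is also necessary (Remark~\ref{rem:hyp}). We do not claim that the constant $2\dim X$ in Theorem~\ref{thm:B} is optimal. Theorem~\ref{thm:C} often gives a better one, as it does for Moore spaces (Example~\ref{ex:moore}).

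Here is an outline of the proof of Theorem~\ref{thm:C}. Its model is the $K$-theoretic argument of \cite[\S4.3]{HL}. That argument compares the divisibility of a power operation on $S^{2k}$ with Hahn's bound \cite{HahnEn} on the $p$-torsion in $K(1)$-local $\E_n$-algebras. At height $h$ we replace $p$-adic $K$-theory by quotients $R_\p=E/\p$ of Morava $E$-theory, where $\pi_0E/\p$ is a discrete valuation ring over which the formal group has generic height $r$. The $R_\p$-homology of any finite complex is free modulo torsion, so we can divide a Hurewicz image by as large a power of the uniformizer as it contains. This removes the difficulty with large degrees mentioned above. The ideals $\p$ are in general not invariant. We will nevertheless find finitely many of them which are connected to one another by power operations, with exact control of valuations. We then show that a non-zero $K(h)$-local $\E_{2k+1}$-algebra cannot kill the $k$th power of any of the uniformizers. This is just enough to detect the operation on a class of degree $2k$.

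The method owes much to Hahn's work on Bousfield classes of $H_\infty$-rings \cite{HahnB}. He studies the total power operation modulo the \emph{invariant} prime ideals and, following \cite{MNN}, argues by descent on a valuation. Lemma~\ref{lem:nu} adapts his key lemma to our ideals, and Proposition~\ref{prop:div} is a quantitative form of his descent. The implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm:B} uses a $v_r$-self map to replace a complex by an arbitrarily high suspension of itself. This idea is familiar from the construction of the Bousfield--Kuhn functor and its left adjoint \cite{Kuhn}.

The paper is organized as follows. Section~\ref{sec:curves} is algebraic and produces the ideals $\p$. In Section~\ref{sec:ops} we construct the power operations and prove the bound for $\E_{2k+1}$-algebras. Section~\ref{sec:main} contains the proofs of the results stated above.

\section{Curves in Lubin--Tate space}\label{sec:curves}

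\subsection{Preliminaries}
Fix a prime $p$ and integers $0\leq r<h<\infty$. Let $E$ be the Lubin--Tate $\E_\infty$-ring \cite{GH} of the Honda formal group of height $h$ over $\F_p$. Then $E_0=\pi_0E$ is a complete regular local ring of dimension $h$, with maximal ideal $\m$ and residue field $\F_p$. Choose a coordinate such that the formal group law $F$ over $E_0$ reduces to the Honda law, so that $[p](y)\equiv y^{p^h}$ modulo $\m$. We have $E^0(BC_{p+})=E_0[[x]]/[p](x)$, and we write $P\colon E_0\to E^0(BC_{p+})$ for the total power operation.

In this section a \emph{local ring} is a complete Noetherian local ring with residue field $\F_p$. For a map $\xi\colon E_0\to D$ of local rings, $F_\xi$ denotes the induced formal group law over $D$. A subgroup of order $p^j$ of $F_\xi$ is a subgroup scheme cut out by a distinguished polynomial of degree $p^j$. We use two standard facts.

\begin{itemize}
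\item[(Q)] For a subgroup $H$ of $F_\xi$ of order $p^j$ there is a unique pair consisting of a map $\xi'\colon E_0\to D$ and an isogeny $\phi\colon F_\xi\to F_{\xi'}$ with kernel $H$ which reduces to $y^{p^j}$ over $\F_p$. Every homomorphism out of $F_\xi$ which kills $H$ factors uniquely through $\phi$. See \cite{LT,Lubin,Strickland}.
\item[(P)] Let $\zeta\colon E^0(BC_{p+})\to V$ be a map to a local domain with $\zeta(x)\neq0$. Then $\zeta P$ is a ring homomorphism. It is the map $\xi'$ which (Q) attaches to $\xi=\zeta|_{E_0}$ and to the subgroup formed by the points $[i](\zeta(x))$, $i\in\Z/p$. See \cite{Ando}, \cite[\S12]{AHS} and \cite{Rezk}.
\end{itemize}

\begin{definition}\label{def:link}
A \emph{curve} is a prime ideal $\p\subseteq E_0$ such that $O_\p=E_0/\p$ is a discrete valuation ring. Its \emph{height} is the height of $F$ over the fraction field of $O_\p$, taken to be $0$ in characteristic zero. We choose $\varpi_\p\in E_0$ mapping to a uniformizer of $O_\p$.

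Let $V$ be a complete discrete valuation ring with residue field $\F_p$ and normalized valuation $v$. A map $\zeta\colon E^0(BC_{p+})\to V$ is a \emph{link} from a curve $\q$ to a curve $\p$ if
\begin{enumerate}
\item $\zeta(x)$ is a uniformizer, which we again denote by $x$;
\item $\zeta|_{E_0}$ has kernel $\q$, and the resulting inclusion $O_\q\subseteq V$ satisfies $v(\varpi_\q)\geq p-1$;
\item $\zeta P$ has kernel $\p$, and the resulting map $\psi\colon O_\p\to V$ satisfies $v(\psi(\varpi_\p))=p-1$.
\end{enumerate}
\end{definition}

The aim of this section is the following result.

\begin{proposition}\label{prop:curves}
There is a non-empty finite set $\cP$ of curves of height $r$ such that every $\p\in\cP$ receives a link from some $\q\in\cP$.
\end{proposition}

For $r=h-1$ one can take for $\cP$ the invariant prime ideal of that height alone, and condition (3) is then computed in \cite[\S4]{HahnB}.

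\subsection{A cycle of isogenies}
A \emph{flag} over a local ring $D$ consists of a map $\xi_0\colon E_0\to D$ and subgroups $0=H_0\subseteq H_1\subseteq\dots\subseteq H_h=\ker[p]$ of $F_{\xi_0}$, with $H_j$ of order $p^j$. The conditions on the distinguished polynomials $w_j$ defining the $H_j$ are equations in their coefficients. Hence there is a universal flag over a local ring $\Lambda$, whose maximal ideal is generated by $\xi_0(\m)$ and the non-leading coefficients of the $w_j$. By (Q), the quotients by the $H_j$ form a chain of isogenies
\[
F_{\xi_0}\xrightarrow{\ \phi_1\ }F_{\xi_1}\xrightarrow{\ \phi_2\ }\cdots\xrightarrow{\ \phi_h\ }F_{\xi_h}
\]
over $\Lambda$, each reducing to $y^p$. Since $[p]$ reduces to $y^{p^h}$, uniqueness in (Q) gives $\xi_h=\xi_0$ and $\phi_h\cdots\phi_1=[p]$. So the chain is a cycle. Isogenies can be cancelled on the right, and therefore going once around the cycle from any starting point gives $[p]$. Put $a_j=\phi_j'(0)$, so that $p=a_1\cdots a_h$.

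The following description of $\Lambda$ is well known from the study of Iwahori level structures, see e.g.\ \cite{TY}. We include the short proof.

\begin{lemma}\label{lem:iwahori}
The ring $\Lambda$ is regular, with regular system of parameters $a_1,\dots,a_h$. Modulo $a_j$ we have $\phi_j(y)=y^p$ and $\xi_j(c)=\xi_{j-1}(c)^p$ for all $c\in E_0$.
\end{lemma}
\begin{proof}
Modulo $a_j$ we have $p=0$ and $\phi_j'(0)=0$, so $\phi_j$ factors through the relative Frobenius. The other factor is an isomorphism which reduces to the identity. The second assertion therefore follows from the Lubin--Tate theorem.

Modulo all the $a_j$ we get $w_j=y^{p^j}$ and $\xi_0(c)=\xi_0(c)^{p^h}$, which forces $\xi_0(\m)=0$. Thus the $a_j$ generate the maximal ideal of $\Lambda$, and it remains to see that $\dim\Lambda\geq h$. Let $D$ be obtained from $E_0$ by adjoining the roots of the Weierstrass polynomial of $[p](y)$ in an algebraic closure of the fraction field. It is a local domain, finite over $E_0$. The roots form a group isomorphic to $(\Z/p)^h$, and a maximal chain of subgroups of this group defines a flag over $D$. The image of the resulting map $\Lambda\to D$ contains $E_0$ and is finite over it, so it has dimension $h$.
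\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
Put $\ell=h-r\geq1$ and
\[
D=\Lambda/(a_2-a_1,\dots,a_\ell-a_1,\ a_{\ell+1},\dots,a_h).
\]
By Lemma~\ref{lem:iwahori} this is a discrete valuation ring with uniformizer $t=a_1$. From now on we regard the cycle over $D$.

We claim that $\xi_j\colon E_0\to D$ is surjective for $1\leq j\leq\ell$. Write $\phi_j(y)=y^p+t\beta(y)$, where $\beta(y)=y+\cdots$. The $p$-series of $F_{\xi_j}$ is $\phi_j\circ\chi$, where $\chi$ is the composite of the other $h-1$ isogenies. Since $\chi(y)\equiv y^{p^{h-1}}$ modulo $t$, and $t$ divides $p$, we find
\[
\phi_j(\chi(y))\equiv y^{p^h}+t\beta(y^{p^{h-1}})\pmod{t^2}.
\]
The coefficient of $y^{p^{h-1}}$ is thus a uniformizer lying in the image of $\xi_j$. The claim follows by completeness.

Hence $\p_j=\ker\xi_j$ is a curve for $1\leq j\leq \ell$. The $p$-series of $F_{\xi_j}$ is a composite of $r$ copies of $y^p$ and of $\ell$ series with linear term $ty$. Its lowest term has degree $p^r$, so $\p_j$ has height $r$. Let $\cP=\{\p_1,\dots,\p_\ell\}$. By Lemma~\ref{lem:iwahori} we have $\xi_0(c)=\xi_h(c)=\xi_\ell(c)^{p^r}$, so that $\ker\xi_0=\p_\ell$ also belongs to $\cP$.

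Fix $1\leq j\leq\ell$ and let $\q=\ker\xi_{j-1}\in\cP$. By Weierstrass preparation, $\phi_j(y)$ is a unit times $y\,\epsilon(y)$, where $\epsilon$ is an Eisenstein polynomial of degree $p-1$. Then $V=D[x]/\epsilon(x)$ is a discrete valuation ring with uniformizer $x$, and $v(t)=p-1$. The non-zero point $x$ of $F_{\xi_{j-1}}$ is killed by $\phi_j$, hence by $[p]$. So $\xi_{j-1}$ extends to a map $\zeta\colon E^0(BC_{p+})\to V$ with $\zeta(x)=x$. The $p$ distinct points $[i](x)$ make up the kernel of $\phi_j$, and therefore $\zeta P=\xi_j$ by (P) and (Q). Condition (3) of Definition~\ref{def:link} holds because $\xi_j$ identifies $O_{\p_j}$ with $D$. Condition (2) holds because $\xi_{j-1}(\varpi_\q)\in tD$. Thus $\zeta$ is a link from $\q$ to $\p_j$.
\end{proof}

\section{Power operations along curves}\label{sec:ops}

\subsection{Preliminaries}
In this section, tensor products of $E$-modules are formed over $E$. We use Angeltveit's theorem that the quotient of an even $\E_\infty$-ring by a non-zero-divisor admits the structure of an $\E_1$-algebra over that ring \cite[Cor.\ 3.2]{Angeltveit}. A curve $\p$ is generated by a regular sequence $f_1,\dots,f_{h-1}$, so we get an $\E_1$-$E$-algebra
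\[
R_\p=E/f_1\otimes\dots\otimes E/f_{h-1},\qquad \pi_*R_\p=O_\p[u^{\pm1}],\quad |u|=2.
\]
Its homotopy ring is a graded principal ideal domain. By the universal coefficient sequence, every $\pi_*R_\p$-linear map between the homotopy groups of two left $R_\p$-modules is induced by a map of modules.

Let $\B=\Fun(BC_p,\Mod_E)$. We regard $E$-modules as objects of $\B$ with trivial action, except that a $p$th tensor power carries the permutation action. The endomorphisms of the unit of $\B$ are $C^*(BC_p;E)$, and for $f\in E_0$ the endomorphism $f^{\otimes p}$ of $E^{\otimes p}=E$ is $P(f)$. Let $T=C^*(\mathbb{CP}^\infty;E)$, so that $\pi_0T=E_0[[x]]$. The map $T\to C^*(BC_p;E)$ gives a symmetric monoidal exact functor $\Mod_T\to\B$.

Now fix a link $\zeta\colon E^0(BC_{p+})\to V$ from $\q$ to $\p$. The extension $O_\q\subseteq V$ is totally ramified, so $V=O_\q[[x]]/(g)$ for an Eisenstein polynomial $g$. Lift $g$ to a monic polynomial over $E_0$, and let $\V\in\B$ be the tensor product of $R_\q$ with the image of the $\E_1$-algebra $T/g$. This is an algebra in $\B$ and a left $R_\q$-module. Its underlying $E$-algebra is $K=R_\q/g(0)$, which has $\pi_*K=\F_p[u^{\pm1}]$.

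Give $EC_p$ its standard cell structure, with one free cell in each dimension. For $k\geq1$ let $S_k$ be the skeleton of dimension $2k(p-1)$, and put
\[
\V_\infty=\V^{hC_p},\qquad \V_k=(\V^{S_k})^{hC_p}.
\]
Restriction to $S_k$ and evaluation at a chosen point of $S_k$ give maps of left $R_\q$-modules $\V_\infty\to\V_k\to K$.

\begin{lemma}\label{lem:pi0}
On $\pi_0$, these maps are the quotient maps $V\to V/x^{k(p-1)+1}\to\F_p$. The unit of $\V$ induces $\zeta\colon E^0(BC_{p+})\to\pi_0\V_\infty=V$.
\end{lemma}
\begin{proof}
Put $N=k(p-1)$. The $T$-module $M=R_\q\otimes T/g$ has homotopy $V[u^{\pm1}]$, and
\[
\V_\infty\simeq C^*(BC_p;E)\otimes_TM,\qquad \V_k\simeq C^*(S_k/C_p;E)\otimes_TM.
\]
The Atiyah--Hirzebruch spectral sequence shows that $C^*(S_k/C_p;E)$ is even, with $\pi_0$ a quotient of $E^0(BC_{p+})$. Attaching one odd cell to $S_k/C_p$ gives the lens space of dimension $2N+1$. The Gysin sequence for this lens space thus identifies the quotient as $E_0[[x]]/([p](x),x^{N+1})$. Write $[p](x)=x\langle p\rangle(x)$. Since $\langle p\rangle(x),x^N$ is a regular sequence, this module has the free resolution
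\[
0\lto E_0[[x]]\xrightarrow{(x^N,\,-\langle p\rangle(x))}E_0[[x]]^2\xrightarrow{([p](x),\,x^{N+1})}E_0[[x]].
\]
As $x$ acts injectively on $V$, the groups $\mathrm{Tor}_i(-,V)$ of this module vanish for $i\geq2$. The same holds for $E_0[[x]]/[p](x)$. In both cases the K\"unneth spectral sequence therefore identifies $\pi_0$ with $\mathrm{Tor}_0$, which gives the lemma.
\end{proof}

\subsection{The operations}
The ring $R_\p$ need not even be homotopy commutative. The next lemma provides a substitute for its missing equivariant multiplication. For invariant ideals, compare \cite[\S3]{HahnB}.

\begin{lemma}\label{lem:nu}
The unit $E\to\V$ extends to a map $\nu\colon R_\p^{\otimes p}\to\V$ in $\B$.
\end{lemma}
\begin{proof}
Since $R_\p^{\otimes p}=\bigotimes_i(E/f_i)^{\otimes p}$ and $\V$ is an algebra, it suffices to extend the unit over $M=(E/f)^{\otimes p}$ for a single $f\in\p$. The two-step filtration $E\to E/f$ induces a filtration
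\[
E=M_0\lto M_1\lto\cdots\lto M_p=M
\]
in $\B$. The quotient $M_j/M_{j-1}$ is a sum of copies of $\Sigma^jE$ indexed by the $j$-element subsets of $C_p$. For $0<j<p$ it is therefore induced from the trivial group. The top quotient is $(\Sigma E)^{\otimes p}=\Sigma S^\rho\otimes E$, where $\rho$ is the reduced real regular representation.

We first extend over $M_{p-1}$. Since $f$ vanishes in $\pi_0K$, the map $K\to K\otimes E/f$ splits as a map of left $K$-modules. Applying this to one tensor factor after another, we see that the underlying filtration of $M$ splits after tensoring with $K$. In particular, the unit extends non-equivariantly, and the cofiber sequences $M_{j-1}/M_0\to M_j/M_0\to M_j/M_{j-1}$ induce short exact sequences on $[-,\Sigma^*K]_E$. The forgetful map
\[
[Z,\Sigma^*\V]_{\B}\lto[Z,\Sigma^*K]_E
\]
is injective when $Z$ is induced. A diagram chase with these short exact sequences shows inductively that it is injective for $Z=M_j/M_0$ and all $j<p$. The obstruction in $[M_{p-1}/M_0,\Sigma\V]_\B$ thus vanishes, and we get an extension $\nu'\colon M_{p-1}\to\V$.

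Let $\partial\colon S^\rho\otimes E\to M_{p-1}$ be the remaining attaching map. Apply the functor $(-)^{\otimes p}$ to the two pushout squares
\[
\begin{tikzcd}
E\ar[r,"f"]\ar[d]&E\ar[r]\ar[d]&0\ar[d]\\
0\ar[r]&E/f\ar[r]&\Sigma E
\end{tikzcd}
\]
and take fibers over $(\Sigma E)^{\otimes p}$. The right square gives the inclusion $M_0\to M_{p-1}$, and the outer rectangle gives the map $a\colon E\to S^\rho\otimes E$ induced by $S^0\subseteq S^\rho$. Hence $\partial a$ is, up to sign, $f^{\otimes p}=P(f)$ followed by that inclusion. By Lemma~\ref{lem:pi0} we obtain $\nu'\partial a=\pm\zeta P(f)=0$ in $[E,\V]_\B=V$.

It remains to see that $a^*\colon[S^\rho\otimes E,\V]_\B\to[E,\V]_\B$ is injective. For odd $p$ the representation $\rho$ is complex, and a Thom isomorphism identifies $a^*$ with multiplication by a unit times $x^{(p-1)/2}$ on $V$. For $p=2$ the cofiber of $a$ is $\Sigma C_{2+}\otimes E$, so the kernel of $a^*$ is a quotient of $\pi_1K=0$. In both cases $\nu'\partial=0$, so $\nu'$ extends over $M$.
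\end{proof}

Fix such a map $\nu$. For a pointed space $Y$ and $\alpha\in R_\p^0(Y)$, the $C_p$-equivariant composite
\[
\Sigma^\infty Y\xrightarrow{\ \Delta\ }\Sigma^\infty Y^{\wedge p}\xrightarrow{\ \alpha^{\otimes p}\ }R_\p^{\otimes p}\xrightarrow{\ \nu\ }\V
\]
defines a class $\psi(\alpha)\in\V_\infty^0(Y)$, naturally in $Y$. Since $\nu$ extends the unit, for $Y=S^0$ this is the map $\psi\colon O_\p\to V$ of Definition~\ref{def:link}.

Choose a generator $\iota\in E^0(S^2)$ and write $\sigma$ for the external product with $\iota$. For any $E$-module $W$ we use $\sigma^k$ to identify $W^0(S^{2k})$ with $\pi_0W$.

\begin{lemma}\label{lem:sphere}
There is an element $e\in V$ with $v(e)=p-1$ and the following property. For every finite pointed complex $Y$, every stable map $\gamma\colon\bS^{2k}\to\Sigma^\infty Y$ with $k\geq 0$, and every $\alpha\in R_\p^0(Y)$, we have
\[
\gamma^*\psi(\alpha)=e^k\,\psi(\gamma^*\alpha)\in V,
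\]
where $\gamma^*\alpha$ is regarded as an element of $O_\p$.
\end{lemma}
\begin{proof}
The class $\iota^{\otimes p}$ is a Thom class for the complex regular representation. Its restriction along the diagonal is therefore $\iota$ times a unit multiple of $\prod_{i=1}^{p-1}[i](x)$. Let $e\in V$ be the image of this factor; it has valuation $p-1$. As $\nu$ is a map in $\B$, we have $\psi(\sigma\alpha)=e\,\sigma\psi(\alpha)$. For large $j$ the map $\Sigma^{2j}\gamma$ comes from a map of spaces. Naturality of $\psi$ for that map, applied to $\sigma^j\alpha$, gives $e^j\gamma^*\psi(\alpha)=e^{j+k}\psi(\gamma^*\alpha)$. Now cancel $e^j$ in the domain $V$.
\end{proof}

To define a truncation of $\psi$ on $\E_{2k+1}$-algebras, we compare $S_k$ with the configuration space $C=\Conf_p(\R^{2k+1})\simeq\E_{2k+1}(p)$.

\begin{lemma}\label{lem:conf}
There is a map $S_{k+}\otimes E\to C_+\otimes E$ in $\B$ which commutes with the projections to $E$.
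\end{lemma}
\begin{proof}
It suffices to find such a map with $\MU$ in place of $E$. Let $Q$ be the cofiber of $C_+\otimes\MU\to\MU$. We must show that $\Sigma^\infty S_{k+}\to\MU\to Q$ is equivariantly null. The obstructions lie in the groups $H^s(S_k/C_p;\pi_sQ)$ with $s\leq2k(p-1)$.

By Cohen's calculation \cite{Cohen}, the reduced integral homology of $C$ is free and concentrated in the degrees $2kj$ with $1\leq j\leq p-1$. In degree $2kj$ it is a direct sum indexed by the partitions of $\{1,\dots,p\}$ into $p-j$ blocks, and permutations act on the summands through their action on partitions. For $j\leq p-2$ the group $C_p$ acts freely on these partitions, so the homology is a free $\Z[C_p]$-module.

It follows from the Atiyah--Hirzebruch spectral sequence that $\pi_sQ=0$ for even $s$. It also follows that for odd $s<2k(p-1)$ the module $\pi_sQ$ has a finite filtration with induced quotients. For such $s$ we get $H^s(S_k/C_p;\pi_sQ)=H^s(C_p;\pi_sQ)=0$. So all the obstruction groups vanish.
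\end{proof}

Fix a map as in the lemma. It provides every non-unital $\E_{2k+1}$-algebra $B$ in $\Mod_E$ with a natural map $\mu_B\colon S_{k+}\otimes B^{\otimes p}\to B$ in $\B$. To $\alpha\colon E\to R_\p\otimes B$ we assign the composite
\[
S_{k+}\otimes E\xrightarrow{\ \alpha^{\otimes p}\ }R_\p^{\otimes p}\otimes S_{k+}\otimes B^{\otimes p}\xrightarrow{\ \nu\otimes\mu_B\ }\V\otimes B.
\]
Since $S_k$ is a finite free $C_p$-complex, this defines a map of spaces
\[
\psi_k\colon\Omega^\infty(R_\p\otimes B)\lto\Omega^\infty(\V_k\otimes B),
\]
natural in $B$. Naturality for $0\to B$ makes it a pointed map. It has the following two properties.
\begin{enumerate}
\item[(a)] If $B$ is a trivial algebra, then $\psi_k$ vanishes on $\pi_0$. Indeed, the structure map $C_+\otimes B^{\otimes p}\to B$ is then equivariantly null.
\item[(b)] If $B=\tilde C^*(Y;E)$ is the algebra of reduced cochains on a finite pointed complex, then $\psi_k(\alpha)$ is the image of $\psi(\alpha)$ in $\V_k^0(Y)$. Indeed, by Lemma~\ref{lem:conf} the map $\mu_B$ is then the projection to $B^{\otimes p}$ followed by $\Delta^*$.
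\end{enumerate}

\subsection{A divisibility bound}
Let $A$ be a unital algebra in $\Mod_E$ and $W$ an $E$-module. We call an element of $\pi_0W$ \emph{$A$-null} if it maps to zero in $\pi_0(W\otimes A)$. Let $\cP$ be as in Proposition~\ref{prop:curves}.

\begin{proposition}\label{prop:div}
Let $k\geq1$ and let $A$ be a non-zero $K(h)$-local $\E_{2k+1}$-algebra in $\Mod_E$. For every $\p\in\cP$ and every left $R_\p$-module $W$, the $A$-null elements of $\pi_0W$ are divisible by $\varpi_\p^{k+1}$.
\end{proposition}
\begin{proof}
Let $(D_s)$ be the assertion of the proposition, for all $\p\in\cP$ at once, with exponent $s$ in place of $k+1$. Then $(D_0)$ is clear. We assume $(D_s)$ for some $0\leq s\leq k$ and prove $(D_{s+1})$. Fix $\p\in\cP$ and write $\varpi=\varpi_\p$. Recall that a $K(h)$-local $E$-module is complete with respect to every element of $\m$ \cite{HoveyStrickland}.

\smallskip
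\emph{Step 1: $\varpi^s$ is non-zero in $\pi_0(R_\p\otimes A)$.}
For $s=0$ this holds because $R_\p\otimes A=A/(f_1,\dots,f_{h-1})$ and $A$ is complete and non-zero. Let $s\geq1$, and choose a link to $\p$ from some $\q\in\cP$.

Put $\bar R=R_\p\otimes E/\varpi$. The unit of $K$ extends over $E/\varpi$. Using the multiplication of $K$, we can therefore extend the underlying map of $\nu$ to a non-equivariant map $\bar\nu\colon\bar R^{\otimes p}\to K$. Let $\mu_B^0\colon B^{\otimes p}\to B$ be the restriction of $\mu_B$ to the chosen point of $S_k$, and put $\chi(\alpha)=(\bar\nu\otimes\mu^0_B)\circ\alpha^{\otimes p}$. We obtain a commutative square of pointed spaces, natural in the non-unital $\E_{2k+1}$-algebra $B$:
\[
\begin{tikzcd}
\Omega^\infty(R_\p\otimes B)\ar[r,"\psi_k"]\ar[d]&\Omega^\infty(\V_k\otimes B)\ar[d]\\
\Omega^\infty(\bar R\otimes B)\ar[r,"\chi"]&\Omega^\infty(K\otimes B).
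\end{tikzcd}
\]
The map $\chi$ factors through the reduced diagonal $Z\to Z^{\wedge p}$ of its source $Z$. It is thus zero on $\pi_1$, since $S^1\to S^p$ is null. Let $J$ be the fiber of $R_\p\to\bar R$ and let $I$ be the fiber of $\V_k\to K$. Passing to vertical fibers gives a natural function
\[
\delta_B\colon\pi_0(J\otimes B)\lto\pi_0(I\otimes B).
\]
It is compatible with the connecting maps, so it sends the image of $\pi_1(\bar R\otimes B)$ to zero.

We have $\pi_0J=\varpi O_\p$, and $\pi_0I=xV/x^{k(p-1)+1}V$ by Lemma~\ref{lem:pi0} and the vanishing of $\pi_1K$. By property (b) for $Y=S^0$, the element $\delta_E(\varpi^s)\in\pi_0I$ is the class of $\psi(\varpi)^s$. Suppose that $\varpi^s$ vanishes in $\pi_0(R_\p\otimes A)$. Then the image of $\varpi^s\in\pi_0J$ in $\pi_0(J\otimes A)$ comes from $\pi_1(\bar R\otimes A)$. By naturality for $E\to A$, the element $\delta_E(\varpi^s)$ is $A$-null. Now $I$ is a left $R_\q$-module, so $(D_s)$ gives
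\[
\psi(\varpi)^s\in\varpi_\q^s\,xV+x^{k(p-1)+1}V\subseteq x^{s(p-1)+1}V.
\]
Here we used $v(\varpi_\q)\geq p-1$ and $s\leq k$. This contradicts $v(\psi(\varpi))=p-1$.

\smallskip
\emph{Step 2: $(D_{s+1})$ holds.}
The ring $\pi_0(R_\p\otimes A)$ is derived complete with respect to the central element $\varpi$, so $1-\varpi b$ is a unit for every $b$ in this ring. By Step 1, $\varpi^s$ is therefore not a multiple of $\varpi^{s+1}$ there. Consequently the map
\[
O_\p/\varpi^{s+1}\lto\pi_0(R_\p\otimes A)/\varpi^{s+1}\subseteq\pi_0(R_\p/\varpi^{s+1}\otimes A)
\]
is injective. In other words, $\pi_0(R_\p/\varpi^{s+1})$ has no non-zero $A$-null elements. Now let $w\in\pi_0W$ be an element which is not divisible by $\varpi^{s+1}$. The local Artinian ring $O_\p/\varpi^{s+1}$ is self-injective, so some $O_\p$-linear map $\pi_0W\to O_\p/\varpi^{s+1}$ is non-zero on $w$. This map is induced by a map of modules $W\to R_\p/\varpi^{s+1}$. Hence $w$ is not $A$-null.
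\end{proof}

\begin{remark}
For $h=1$ we have $\cP=\{(0)\}$, and the proposition says that $p^k\neq0$ in $\pi_0A$. This bound is contained in the height one results of \cite{HahnEn}. The examples given there show that, at odd primes, the exponent in Proposition~\ref{prop:div} cannot be raised in general.
\end{remark}

\section{Triviality of finite complexes}\label{sec:main}

\subsection{Preliminaries}
We pass freely between an augmented algebra and its augmentation ideal, and we write $\tr(M)$ for the trivial non-unital algebra on an object $M$. The functor $\tr$ preserves finite limits and commutes with restriction from $\E_m$ to $\E_{m-1}$. Apart from \cite[Theorem A]{HL}, we use the following results of Heuts and Land.
\begin{enumerate}
\item[(T1)] An exact lax $\E_m$-monoidal functor between stably $\E_m$-monoidal $\infty$-categories preserves trivial non-unital $\E_m$-algebras \cite[Lemma 2.10]{HL}.
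\item[(T2)] The loop functor on non-unital $\E_{m+1}$-algebras in $\Sp$ factors through the restriction to $\E_m$-algebras \cite[Cor.\ 2.7]{HL}. Hence, if such an algebra $B$ is $\E_m$-trivial, then $\Omega B\simeq\Omega\,\tr(B)$ is $\E_{m+1}$-trivial.
\item[(T3)] For $j\geq1$, the algebra $C^*(S^j;\Q)$ is $\E_m$-trivial for all $m$ \cite[Lemma 4.10]{HL}.
\end{enumerate}
We also use the following consequence of the nilpotence theorem \cite[Theorem 3]{HS}: a ring spectrum which is $K(h)$-acyclic for all $0\leq h\leq\infty$, at all primes, is zero.

\subsection{Spherical classes}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By (T1) for the forgetful functor $\Mod_A\to\Sp$, the non-unital $\E_{d+2}$-ring $\tilde C^*(X;A)$ is trivial as a non-unital $\E_{d+1}$-algebra in $\Sp$. If $d=0$, then $X$ is disconnected. The idempotent supported on a component away from the basepoint must then vanish, so $A=0$. From now on let $d\geq1$.

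The case $h=\infty$ is the argument of \cite[Prop.\ 4.20 and Rem.\ 4.21]{HL}. Since $\pi_d^s(X)_{(p)}\neq0$, there is a non-zero class in $\tilde H^j(X;\F_p)$ for some $j\leq d$. The operation $Q^0$ is defined on $\pi_{-j}$ of $\E_{j+1}$-$\F_p$-algebras. It fixes this class, and it vanishes on $\tilde C^*(X;\F_p\otimes A)$, which is trivial by (T1). So the class maps to zero in $\tilde H^*(X;\F_p)\otimes_{\F_p}\pi_*(\F_p\otimes A)$, and this forces $\F_p\otimes A=0$.

Now let $r<h<\infty$, and suppose that $K(h)\otimes A\neq0$. If $d$ is even, put $Y=X$ and $2k=d$. If $d$ is odd, put $Y=\Sigma X$ and $2k=d+1$. In both cases $A$ is an $\E_{2k+1}$-ring and $\tilde C^*(Y;A)$ is $\E_{2k+1}$-trivial in $\Sp$; in the second case this follows from (T2). There is also a map $\gamma\colon\bS^{2k}\to\Sigma^\infty Y$ which is non-zero in $K(r)$-homology. We apply the exact lax symmetric monoidal functor $L_{K(h)}(E\otimes-)\colon\Sp\to\Mod_E$ and write $\hat A$ for the image of $A$. Then $\hat A$ is a non-zero $K(h)$-local $\E_{2k+1}$-algebra in $\Mod_E$. Since $Y$ is finite, (T1) shows that $\tilde C^*(Y;\hat A)$ is a trivial $\E_{2k+1}$-algebra in $\Mod_E$.

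Let $\cP$ be the set of curves of height $r$ from Proposition~\ref{prop:curves}. For $\p\in\cP$ the homotopy of $R_\p[\varpi_\p^{-1}]$ is a graded field. This spectrum is therefore a sum of shifts of a single Morava $K$-theory \cite[\S1]{HS}. That theory is $K(r)$, because the formal group has height $r$. Hence the Hurewicz image of $\gamma$, moved to degree zero by periodicity, is a non-torsion element $[\gamma]_\p$ of the finitely generated $O_\p$-module $(R_\p)_0(Y)$. Let $s(\p)$ be the largest $s$ such that $[\gamma]_\p$ is divisible by $\varpi_\p^s$ modulo torsion.

Choose $\p\in\cP$ with $s(\p)$ minimal, and choose a link to $\p$ from some $\q\in\cP$. By the universal coefficient theorem and the definition of $s$, there are classes $\alpha\in R_\p^0(Y)$ and $z\in(R_\q)_0(Y)$ with
\[
\gamma^*\alpha=\varpi_\p^{s(\p)},\qquad [\gamma]_\q\equiv\varpi_\q^{s(\q)}z\ \text{ modulo torsion}.
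\]
For a left $R_\q$-module $W$ there is a Kronecker pairing $W^0(Y)\times(R_\q)_0(Y)\to\pi_0W$, which is $O_\q$-bilinear and natural in $W$. Put
\[
w=\langle\psi(\alpha),z\rangle\in\pi_0\V_\infty=V.
\]
Since $V$ is torsion-free over $O_\q$, Lemma~\ref{lem:sphere} gives
\[
\varpi_\q^{s(\q)}\,w=\gamma^*\psi(\alpha)=e^k\,\psi(\varpi_\p)^{s(\p)}.
\]
Taking valuations, we find
\[
v(w)\leq k(p-1)+(p-1)\bigl(s(\p)-s(\q)\bigr)\leq k(p-1).
\]
So the image $\bar w$ of $w$ in $\pi_0\V_k=V/x^{k(p-1)+1}$ is non-zero.

On the other hand, $\bar w=\langle\psi_k(\alpha),z\rangle$ by property (b). Property (a) and naturality for $\tilde C^*(Y;E)\to\tilde C^*(Y;\hat A)$ show that $\psi_k(\alpha)$ maps to zero in $(\V_k\otimes_E\hat A)^0(Y)$. Thus $\bar w$ is $\hat A$-null. By Proposition~\ref{prop:div} it is divisible by $\varpi_\q^{k+1}$, which has valuation at least $(k+1)(p-1)\geq k(p-1)+1$. Hence $\bar w=0$, a contradiction.
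\end{proof}

\subsection{Complexes with rational homology}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $C^*(X;A)$ is $\E_m$-trivial. Since $\pi_d^s(X)\otimes\Q=\tilde H_d(X;\Q)$, Theorem~\ref{thm:C} applies with $r=0$ at every prime $p$. The ring spectrum $A\otimes\End(\bS/p)$ is therefore acyclic for all Morava $K$-theories, and hence zero. Thus $A/p=0$ for all $p$, so $A$ is rational.

Now let $A$ be rational and non-zero. If $C^*(X;\Q)$ is $\E_m$-trivial, then so is $C^*(X;A)$, by (T1). Conversely, suppose that $C^*(X;A)$ is $\E_m$-trivial. Then we have a map of rational non-unital $\E_m$-algebras $\tilde C^*(X;\Q)\to\tilde C^*(X;A)\simeq\tr(M)$ which is injective on homotopy groups. Choose a $\Q$-linear retraction $M\to\tilde C^*(X;\Q)$ and apply $\tr$ to it. The composite $\tilde C^*(X;\Q)\to\tr(\tilde C^*(X;\Q))$ is an equivalence of algebras.

Finally, if $X$ is a suspension, then there is a rational homology equivalence $W\to X$ from a finite wedge of spheres of positive dimensions. The algebra $\tilde C^*(W;\Q)$ is a finite product of trivial algebras by (T3), and is therefore trivial.
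\end{proof}

\begin{proof}[Proof of the Corollary]
Theorem~\ref{thm:A} excludes $m>n+d$. For $m=n+d$, choose a rational homology equivalence $W\to\Sigma^nX$ from a finite wedge of spheres, necessarily of dimensions at least $n+d$. The reduced homology of its cofiber is killed by some integer $N\geq1$. So $C^*(\Sigma^nX;A)\simeq C^*(W;A)$ whenever $N$ is invertible in $A$. As $W$ is an $(n+d)$-fold suspension, this algebra is $\E_{n+d}$-trivial by \cite[Theorem A]{HL}. In particular this applies to the non-rational ring $A=\bS[1/N]$.
\end{proof}

\subsection{Complexes of arbitrary type}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $c=2\dim X$, and suppose that (1) holds for some $n\geq0$ and $m>n+c$. Up to homotopy equivalence, $X$ embeds in $S^{c+1}$. Its complement gives a finite pointed complex $X'$ such that $\Sigma^\infty X'$ is the $c$-fold suspension of the Spanier--Whitehead dual of $X$. The algebra $\tilde C^*(\Sigma^nX\wedge X';A)$ is the pointed cotensor of $\tilde C^*(\Sigma^nX;A)$ with $X'$. It is $\E_m$-trivial, because $\tr$ preserves finite limits. The coevaluation
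\[
\bS^{n+c}\lto\Sigma^\infty(\Sigma^nX\wedge X')
\]
is a shift of the unit of the ring spectrum $\End(\Sigma^\infty X)$. If $r_p<\infty$, it is therefore non-zero in $K(r_p)$-homology. Theorem~\ref{thm:C} with $d=n+c$ now gives (2).

We turn to the converse. If $X$ is not rationally acyclic, then $r_p=0$ for all $p$, and (2) implies that $A$ is rational. By Theorem~\ref{thm:A} we may take $n_0=1$.

Otherwise $\Sigma^\infty X$ is the sum of its $p$-localizations. Only finitely many of these are non-zero, and each non-zero one is a finite spectrum of type $1\leq r_p<\infty$. By the periodicity theorem \cite[Theorem 9]{HS}, each has a self map of positive degree which is a $K(r_p)$-equivalence. After taking powers we may assume that these maps have a common degree $b>0$. Their sum is a stable map $\theta\colon\Sigma^bX\to X$, whose cofiber $Q$ is $K(h)$-acyclic at $p$ for all $h\leq r_p$. Choose $n_0$ such that $\theta$ is represented by a map of spaces $\Sigma^{n_0+b}X\to\Sigma^{n_0}X$.

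Assume (2). Then $A\otimes\End(Q)$ is acyclic for all Morava $K$-theories, hence zero. The dual $Q^\vee$ is a retract of $\End(Q)\otimes Q^\vee$, so $A\otimes Q^\vee=0$ as well. For $n\geq n_0$, the suspensions of $\theta$ thus induce equivalences of augmented $\E_m$-algebras
\[
C^*(\Sigma^nX;A)\xrightarrow{\ \simeq\ }C^*(\Sigma^{n+jb}X;A)
\]
for all $j\geq0$. Once $n+jb\geq m$, the target is $\E_m$-trivial by \cite[Theorem A]{HL}.
\end{proof}

\begin{example}\label{ex:moore}
Let $j\geq1$ and let $M^n=S^n\cup_{p^j}e^{n+1}$ be a Moore space. Its bottom cell is non-zero in $K(1)$-homology. Suppose that $n$ is large in terms of $p^j$, and let $A$ be an $\E_{n+2}$-ring spectrum. By Theorems~\ref{thm:B} and~\ref{thm:C}, the algebra $C^*(M^n;A)$ is $\E_{n+1}$-trivial over $A$ if and only if $K(h)\otimes A=0$ at $p$ for all $2\leq h\leq\infty$. The same holds, with the range $r<h\leq\infty$, for high suspensions of any finite $p$-torsion complex of type $r$ with a bottom cell that is non-zero in $K(r)$-homology, where $n$ is the dimension of that cell after suspending.
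\end{example}

\begin{remark}\label{rem:hyp}
Finiteness cannot be weakened to finite type in Theorems~\ref{thm:A} and~\ref{thm:C}. The space $K(\Z,3)$ has rational homology in degree $3$ but is $K(1)$-acyclic \cite{RW}, so its reduced cochains with coefficients in $\KU_p^\wedge$ vanish. Likewise, some suspension is needed for the implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm:B}. The complex $X=\mathbb{RP}^4$ and the ring $A=\KU$ satisfy (2), but the generator of $\KU^0(\mathbb{RP}^4)\cong\Z/4$ has non-zero square, so the cochains are not even $\E_1$-trivial.
\end{remark}

\begin{thebibliography}{MNN15}

\bibitem[And95]{Ando}
M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. \textbf{79} (1995), 423--485.

\bibitem[AHS04]{AHS}
M.~Ando, M.~J. Hopkins, and N.~P. Strickland, \emph{The sigma orientation is an $H_\infty$ map}, Amer. J. Math. \textbf{126} (2004), 247--334.

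\bibitem[Ang08]{Angeltveit}
V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem[BF04]{BF}
C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[Bur22]{Burklund}
R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem[Coh76]{Cohen}
F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[GH04]{GH}
P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, 2004, 151--200.

\bibitem[Hah16]{HahnB}
J.~Hahn, \emph{On the Bousfield classes of $H_\infty$-ring spectra}, arXiv:1612.04386, revised version.

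\bibitem[Hah17]{HahnEn}
J.~Hahn, \emph{Nilpotence in $\E_n$-algebras}, arXiv:1707.00956.

\bibitem[HL24]{HL}
G.~Heuts and M.~Land, \emph{Formality of $\E_n$-algebras and cochains on spheres}, arXiv:2407.00790.

\bibitem[HS98]{HS}
M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[HS99]{HoveyStrickland}
M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Kuh08]{Kuhn}
N.~J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy Appl. \textbf{10} (2008), 291--319.

\bibitem[Lub67]{Lubin}
J.~Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie groups}, Ann. of Math. \textbf{85} (1967), 296--302.

\bibitem[LT66]{LT}
J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966), 49--59.

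\bibitem[MNN15]{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem[RW80]{RW}
D.~C. Ravenel and W.~S. Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem[Rez09]{Rezk}
C.~Rezk, \emph{The congruence criterion for power operations in Morava $E$-theory}, Homology Homotopy Appl. \textbf{11} (2009), 327--379.

\bibitem[Str97]{Strickland}
N.~P. Strickland, \emph{Finite subgroups of formal groups}, J. Pure Appl. Algebra \textbf{121} (1997), 161--208.

\bibitem[TY07]{TY}
R.~Taylor and T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. \textbf{20} (2007), 467--493.

\end{thebibliography}

\end{document}
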